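\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PI}{\mathcal{PI}}
\newcommand{\Lv}{\mathcal{L}^{\vee}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\id}{\mathrm{id}}

\title{Non-commutative frame duality via direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudryavtseva and Lawson proved that the categories of complete restriction
monoids and of restriction quantal frames are equivalent to each other and dual
to the category of \'etale localic categories. We give a short, self-contained
proof of this theorem, morphisms included. All four structure maps of an \'etale
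category are local homeomorphisms, and we handle them through their direct
images. One lemma then constructs all four maps, and a second yields all four
equations of a functor. The inverse image of the multiplication, on which the
hardest parts of the original proof are spent, is never calculated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}
The purpose of this paper is to simplify the proof of the central result of
non-commutative frame theory. Resende \cite{Re} showed that pseudogroups and
\'etale localic groupoids determine each other, with a class of quantales
standing between them, and Lawson and Lenz \cite{LL} developed a functorial
counterpart for topological groupoids. Kudryavtseva and Lawson \cite{KL} removed
the inverses from Resende's theory and supplied it with morphisms. The outcome
is their Duality Theorem, stated below as Theorem~\ref{th:main}.

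Its proof occupies Sections 2--4 of \cite{KL}. The main obstacle there is the
right adjoint
\[
m^*(a)=\bigvee_{xy\leq a}x\otimes y
\]
of the quantale multiplication. Separate calculations with this formula are made
to show that $m^*$ preserves joins, that it satisfies the Frobenius condition,
that this condition forces partial isometries to be closed under products, and
that morphisms commute with $m^*$. The other three structure maps receive
arguments of their own.

We work instead with direct images, since these are simply the operations of the
quantale. A join-preserving map is the direct image of a local homeomorphism
exactly when it is locally an order isomorphism (the Sheet Lemma). For the unit,
domain and range this condition is immediate. For the multiplication it comes
down to the one-line identity \eqref{eq:key}, which serves both directions of
the correspondence. Morphisms are treated in the same way: a square of local
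homeomorphisms can be shown to commute by looking at direct images (the Square
Lemma). In this way all four calculations with $m^*$ disappear, and so does the
intermediate theory of multiplicative quantal frames and quantal localic
categories. We also do without nuclei when passing from monoids to quantales.

The constructions themselves are those of \cite{Re,KL}, and several ingredients
of the proof have precedents. The closest is the work of Resende and Rodrigues
\cite{RR}, who describe local homeomorphisms by local sections and identify the
direct images of maps between \'etale locales over a fixed base, using Hilbert
modules. The Sheet Lemma is an elementary version of their result that needs
neither a base nor a module structure. Lemma~\ref{lem:pullback} is part of the
theory of open maps of Joyal and Tierney \cite{JT}. Direct images are already
used for the unit and associative laws in \cite{Re,KL}, and
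Lemma~\ref{lem:dictionary} applies that idea to all the axioms.
Section~\ref{s:quant} and the first half of the proof of
Proposition~\ref{prop:morphisms} streamline arguments from \cite{KL}. For
groupoids, a counterpart of that proposition appears in
\cite[Section~3.2]{Re2}.

Later work has taken other directions. Cockett and Garner \cite{CG} develop
glueing and sheaves inside a join restriction category, and deduce a very
general equivalence between one-sided restriction structures and
source-\'etale internal categories. To reach Theorem~\ref{th:main} from that
equivalence one would still have to pass from sections to bisections and to
bring in the quantales. Lawson \cite{Law} and Kudryavtseva \cite{Kud} treat
topological rather than localic categories. We use no result from any of these
papers, nor from \cite{KL,Re,Re2,RR}. Apart from elementary facts about
adjoints, all we quote is the standard description of pullbacks of locales.

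\subsection{Outline of the paper}
Our goal is the following result of \cite{KL}. Its terms are defined in
Subsections~\ref{sub:prelim}, \ref{sub:monoids} and~\ref{sub:quantales}.

\begin{theorem}[Duality Theorem]\label{th:main}
These three categories are equivalent:
\begin{enumerate}
\item complete restriction monoids, with proper $\wedge$-morphisms;
\item restriction quantal frames, with proper $\wedge$-morphisms;
\item the opposite of the category whose objects are \'etale localic categories
and whose arrows are localic sheaf functors.
\end{enumerate}
\end{theorem}

Section~\ref{s:quant} proves the equivalence of (1) and (2), in fact for all
four types of morphism considered in \cite{KL}. Section~\ref{s:corr} matches the
objects of (2) with those of (3), and Section~\ref{s:dual} matches their
morphisms. We do not revisit the non-\'etale, involutive or topological results
of \cite{KL}.

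\subsection{Preliminaries}\label{sub:prelim}
Our notation and terminology follow \cite{KL}.

\smallskip
\noindent{\bf Posets and frames.}
We write $c\dn$ for the set of elements below $c$, and call a downward closed
set an \emph{order ideal}. A map of posets \emph{preserves joins} if it takes
every join that exists, including the empty one, to a join. Such a map between
complete lattices is a \emph{sup-map}; the sup-maps are exactly the maps having
right adjoints. A \emph{frame} is a complete lattice in which each map
$a\wedge-$ is a sup-map, and a \emph{frame map} is a sup-map preserving finite
meets. A \emph{cover} of a frame is a subset whose join is the top element $1$.
If a cover is an order ideal, then every element is a join of members of the
cover. Hence an equation whose two sides are sup-maps in each variable need only
be checked on such a cover. We call this arguing \emph{by linearity}.

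\smallskip
\noindent{\bf Locales.}
A locale map $f\colon X\to Y$ is a frame map $f^*\colon O(Y)\to O(X)$. It is
\emph{semiopen} if $f^*$ has a left adjoint $f_!$, its \emph{direct image}.
Semiopen maps compose, with $(fg)_!=f_!g_!$, and are determined by their direct
images. A semiopen map is \emph{open} if it satisfies the \emph{Frobenius
condition} $f_!(c\wedge f^*(y))=f_!(c)\wedge y$. In that case
\begin{equation}\label{eq:onto}
f_!\text{ maps }c\dn\text{ onto }f_!(c)\dn\text{ for every }c\in O(X).
\end{equation}
An open map is \emph{\'etale}, or a \emph{local homeomorphism}, if the elements
$c$ for which $y\mapsto c\wedge f^*(y)$ maps $O(Y)$ onto $c\dn$ form a cover.

\smallskip
\noindent{\bf Pullbacks.}
Given locale maps $v\colon X\to Z$ and $w\colon Y\to Z$, put
$a\otimes b=\pi_1^*(a)\wedge\pi_2^*(b)$ in $O(X\times_ZY)$. This frame is the
tensor product $O(X)\otimes_{O(Z)}O(Y)$; see \cite{JT}. Explicitly, each of its
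elements is a join of elements $a\otimes b$, and a rule
$a\otimes b\mapsto\beta(a,b)$ defines a sup-map from it to a complete lattice
whenever $\beta$ is a sup-map in each variable and
\begin{equation}\label{eq:balanced}
\beta(a\wedge v^*(z),b)=\beta(a,w^*(z)\wedge b)\quad\text{for all }a,b,z.
\end{equation}

\begin{lemma}\label{lem:pullback}
If $h\colon X'\to X$ is open, then $h\times\id\colon X'\times_ZY\to X\times_ZY$
has direct image $a\otimes b\mapsto h_!(a)\otimes b$. If $v$ is open, then
$\pi_2$ has direct image $a\otimes b\mapsto w^*v_!(a)\wedge b$. The same holds
with the two factors interchanged.
\end{lemma}

\begin{proof}
The first rule satisfies \eqref{eq:balanced} by the Frobenius condition. It is
left adjoint to $a\otimes b\mapsto h^*(a)\otimes b$ because $\id\leq h^*h_!$ and
$h_!h^*\leq\id$. For the second claim, apply the first to
$v\times\id\colon X\times_ZY\to Z\times_ZY\cong Y$; this isomorphism identifies
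$z\otimes b$ with $w^*(z)\wedge b$.
\end{proof}

\noindent{\bf Localic categories.}
A \emph{localic category} $C$ consists of locale maps $d,r\colon C_1\to C_0$,
$u\colon C_0\to C_1$ and $m\colon C_2\to C_1$, where $C_2=C_1\times_{C_0}C_1$ is
the pullback with $d\pi_1=r\pi_2$, such that
\begin{itemize}
\item[(C1)] $du=ru=\id$;
\item[(C2)] $m(u\times\id)=\pi_2$ and $m(\id\times u)=\pi_1$;
\item[(C3)] $dm=d\pi_2$ and $rm=r\pi_1$;
\item[(C4)] $m(m\times\id)=m(\id\times m)$.
\end{itemize}
It is \emph{\'etale} if $d,r$ are \'etale and $u,m$ are open. A \emph{functor}
$g\colon C\to D$ is a pair of locale maps $g_i\colon C_i\to D_i$, $i=0,1$, with
\begin{equation}\label{eq:functor}
g_0d=dg_1,\qquad g_0r=rg_1,\qquad g_1u=ug_0,\qquad g_1m=m(g_1\times g_1).
\end{equation}

Let $C$ be \'etale. An element $c\in O(C_1)$ is a \emph{right local section} if
$a=c\wedge d^*d_!(a)$ for all $a\leq c$; \emph{left local sections} are defined
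using $r$. A functor $g$ between \'etale localic categories is a \emph{localic
sheaf functor} if
\begin{itemize}
\item[(S1)] $g_1^*$ preserves right local sections and left local sections;
\item[(S2)] $d_!g_1^*=g_0^*d_!$ and $r_!g_1^*=g_0^*r_!$.
\end{itemize}
In \cite{KL} it is also required that $g_1^*$ respect the restriction of
sections, that is, $g_1^*(c\wedge d^*(y))=g_1^*(c)\wedge d^*g_0^*(y)$, and
likewise for $r$. By \eqref{eq:functor}, every functor does this.

Throughout, \emph{dually} refers to the left--right symmetry.

\section{The Quantalization Theorem}\label{s:quant}

In this section we show that a restriction quantal frame is the join completion
of its monoid of partial isometries, and that every complete restriction monoid
arises in this way.

\subsection{Complete restriction monoids}\label{sub:monoids}
An \emph{Ehresmann monoid} is a monoid $S$, with identity $e$, together with a
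commutative subsemigroup $E$ of idempotents, called \emph{projections}, and maps
$\lambda,\rho\colon S\to E$ that fix $E$ pointwise and satisfy
\begin{gather}
a\lambda(a)=a=\rho(a)a,\label{eq:E1}\\
\lambda(ab)=\lambda(\lambda(a)b),\qquad\rho(ab)=\rho(a\rho(b)).\label{eq:E2}
\end{gather}
The letter $p$ will always denote a projection. The axioms give
$e=\lambda(e)\in E$, $\lambda(ap)=\lambda(a)p$ and $\rho(pa)=p\rho(a)$.

A \emph{restriction monoid} also satisfies $pa=a\lambda(pa)$ and
$ap=\rho(ap)a$, so that $Ea=aE$. Its \emph{natural partial order} is given by
\[
a\leq s\iff a\in sE\iff a=s\lambda(a)\iff a=\rho(a)s.
\]
Multiplication is monotone since $sE\cdot tE=stE$, and on $E=e\dn$ it is the
meet. Moreover,
\begin{equation}\label{eq:local}
\lambda\colon s\dn\to\lambda(s)\dn\text{ and }
\rho\colon s\dn\to\rho(s)\dn\text{ are order isomorphisms,}
\end{equation}
with inverses $p\mapsto sp$ and $p\mapsto ps$.

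A subset $A$ is \emph{compatible} if $s\lambda(t)=t\lambda(s)$ and
$\rho(t)s=\rho(s)t$ for all $s,t\in A$. A subset with an upper bound $c$ is
compatible, since $s\lambda(t)=c\lambda(s)\lambda(t)=t\lambda(s)$, and dually.
We call $S$ \emph{complete} if $E$ is a frame and every compatible subset has a
join. In that case the compatible subsets are exactly those that are bounded
above, and joins in $s\dn$ are joins in $S$.

\begin{remark}
We count the empty set as compatible, so that $S$ has a least element. The
definition in \cite{KL} mentions only non-empty subsets, but the least element
is tacitly used there. Without it, a non-trivial group with $E=\{e\}$ would be
complete and yet lack binary meets.
\end{remark}

A \emph{morphism} $\theta\colon S\to T$ of complete restriction monoids is a
monoid homomorphism that preserves $\lambda$ and $\rho$ and is a frame map on
projections. It is a \emph{$\wedge$-morphism} if it preserves binary meets. It
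is \emph{proper} if every element of $T$ is a join of elements each of which
lies below some $\theta(s)$.

\begin{lemma}\label{lem:joins}
A complete restriction monoid has binary meets. The operations $\lambda$,
$\rho$, multiplication and $\wedge$ preserve joins in each variable, and
morphisms preserve joins.
\end{lemma}

\begin{proof}
Every join is formed inside some $s\dn$, so $\lambda$ and $\rho$ preserve joins
by \eqref{eq:local}. It follows that a monotone map $h$ between complete
restriction monoids preserves joins as soon as $\lambda h$ does: the elements
$\bigvee h(A)\leq h(\bigvee A)$ then have the same image under $\lambda$, and so
are equal by \eqref{eq:local}. Dually, it is enough that $\rho h$ preserve
joins.

We apply this test three times. The map $a\mapsto pa$ preserves joins because
$\rho(pa)=p\wedge\rho(a)$ and $E$ is a frame. Hence so does $a\mapsto ta$,
because $\lambda(ta)=\lambda(\lambda(t)a)$; the case of $a\mapsto at$ is dual. A
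morphism $\theta$ is monotone, and preserves joins because
$\lambda\theta=\theta\lambda$.

The common lower bounds of $s$ and $t$ have a join, which is $s\wedge t$. If
$s=\bigvee A$, then $t\wedge s=\bigvee_{a\in A}(t\wedge s\wedge a)
=\bigvee_{a\in A}(t\wedge a)$, since $s\dn$ is a frame by \eqref{eq:local}.
\end{proof}

\subsection{Restriction quantal frames}\label{sub:quantales}
An \emph{Ehresmann quantal frame} is a frame $Q$ with a monoid structure whose
multiplication is a sup-map in each variable, together with sup-maps
$\lambda,\rho\colon Q\to e\dn$ that fix $e\dn$ pointwise and satisfy
\eqref{eq:E1} and \eqref{eq:E2}. In $Q$, the symbol $\leq$ always means the
order of the frame. For $p,q\leq e$ we have $p=p\lambda(p)=p^2$, whence
$p\wedge q=(p\wedge q)^2\leq pq\leq p\wedge q$. Thus $Q$ is an Ehresmann monoid
with $E=e\dn$, and the product of projections is their meet.

An element $c$ is a \emph{right partial isometry} if it satisfies the following
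conditions:
\begin{equation}\label{eq:rpi}
a=c\lambda(a)\text{ for all }a\leq c;\qquad
c\dn=cE;\qquad
\lambda\text{ is injective on }c\dn.
\end{equation}
They are equivalent. Indeed, $c\lambda(cp)=cp\leq c$, and for $a\leq c$ the
elements $a$ and $c\lambda(a)$ of $c\dn$ have the same image under $\lambda$.
\emph{Left partial isometries} are defined dually, and a \emph{partial isometry}
is an element that is both. We write $\PI(Q)$ for the set of partial isometries;
it contains $E$.

We call $Q$ \emph{\'etale} if $\PI(Q)$ is a cover, and a \emph{restriction
quantal frame} if, in addition, $\PI(Q)$ is closed under multiplication. A
\emph{morphism} of restriction quantal frames is a sup-map and monoid
homomorphism that preserves $\lambda$, $\rho$ and partial isometries. It is a
\emph{$\wedge$-morphism} if it preserves binary meets, and \emph{proper} if it
preserves $1$.

The next lemma is a one-sided form of the compatibility criterion in
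\cite{KL,Law}.

\begin{lemma}[Glueing Lemma]\label{lem:glue}
The right partial isometries of an Ehresmann quantal frame form an order ideal.
The join of a set $A$ of right partial isometries is again one if and only if
$s\lambda(t)=t\lambda(s)$ for all $s,t\in A$. The dual statements also hold.
\end{lemma}

\begin{proof}
Let $c$ be a right partial isometry and $s,t\leq c$. Then
$s\lambda(t)=c\lambda(s)\lambda(t)=t\lambda(s)$. This proves necessity. For
$t\leq s$ it reads $s\lambda(t)=t$, which proves the first claim.

Conversely, let $A$ satisfy the condition and put $c=\bigvee A$. For $t\in A$ we
have $c\lambda(t)=\bigvee_{s\in A}t\lambda(s)=t\lambda(c)=t$. So for $a\leq t$
we have $c\lambda(a)=c\lambda(t)\lambda(a)=t\lambda(a)=a$. An arbitrary
$a\leq c$ is the join of the elements $a\wedge t$, $t\in A$, and therefore also
satisfies $c\lambda(a)=a$.
\end{proof}

\begin{corollary}\label{cor:pi}
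If $Q$ is a restriction quantal frame, then $\PI(Q)$ is a complete restriction
monoid whose order, binary meets and joins are those of $Q$.
\end{corollary}

\begin{proof}
It is a submonoid containing $E$. For $s\in\PI(Q)$, the inequalities
$ps,sp\leq s$ give the two restriction identities, and $s\dn=sE$ says that the
orders agree. By the Glueing Lemma, $\PI(Q)$ is an order ideal closed under
compatible joins.
\end{proof}

\subsection{The completion}
Let $S$ be a complete restriction monoid. As in \cite{Re,KL}, let $\Lv(S)$ be
the set of order ideals of $S$ that are closed under compatible joins. It is a
complete lattice in which meets are intersections. We regard $S$ as a subposet
by identifying $s$ with $s\dn$. This inclusion preserves joins, and each
$A\in\Lv(S)$ is the join of its members. If $A$ is compatible, then it contains
its join and so lies in $S$. In particular, $S$ is an order ideal of $\Lv(S)$.

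\begin{lemma}\label{lem:extend}
Let $M$ be a complete lattice and let $h\colon S^n\to M$ preserve joins in each
variable. Then $\bar h(A_1,\dots,A_n)=\bigvee h(A_1\times\dots\times A_n)$
extends $h$ to $\Lv(S)^n$ and is a sup-map in each variable.
\end{lemma}

\begin{proof}
It extends $h$ since $h$ is monotone. Fix $A_2,\dots,A_n$. For $y\in M$, the set
\[
B_y=\{s\in S: h(s,a_2,\dots,a_n)\leq y\text{ for all }a_2\in A_2,\dots,a_n\in A_n\}
\]
belongs to $\Lv(S)$, and $\bar h(A_1,\dots,A_n)\leq y$ if and only if
$A_1\subseteq B_y$. So $\bar h$ has a right adjoint in the first variable, and
likewise in the others.
\end{proof}

\begin{theorem}[Quantalization Theorem]\label{th:quant}
Restriction to partial isometries is an equivalence $\PI$ from the category of
restriction quantal frames and their morphisms to that of complete restriction
monoids and their morphisms. A morphism $\varphi$ is proper, or is a
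$\wedge$-morphism, exactly when $\PI(\varphi)$ is.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:pi}, $\PI$ is a functor. It is faithful by linearity.

\emph{$\PI$ is essentially surjective.} Given $S$, use Lemmas~\ref{lem:joins}
and~\ref{lem:extend} to extend $\lambda$, $\rho$, multiplication and $\wedge$ to
operations on $\Lv(S)$. The extension of $\wedge$ is intersection, since
$\{a\wedge b:a\in A,\ b\in B\}=A\cap B$. Hence $\Lv(S)$ is a frame. The monoid
laws and \eqref{eq:E2} hold by linearity, and $\lambda,\rho$ take values in
$e\dn=E$ and fix it. We have $A\lambda(A)\leq Ae=A$, while
$s=s\lambda(s)\leq A\lambda(A)$ for all $s\in A$. With its dual, this gives
\eqref{eq:E1}. Since $S$ is an order ideal of $\Lv(S)$, its elements are partial
isometries. Conversely, if $A$ is a partial isometry, then its members are
compatible by the Glueing Lemma, so $A$ lies in $S$. Thus $\Lv(S)$ is a
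restriction quantal frame with $\PI(\Lv(S))=S$.

\emph{$\PI$ is full.} Let $S=\PI(Q)$. The monotone map $\Lv(S)\to Q$,
$A\mapsto\bigvee A$, is surjective because $Q$ is \'etale. It also reflects the
order: if $s\in S$ and $s\leq\bigvee A$, then
$s=\bigvee_{a\in A}(s\wedge a)\in A$. So it is an order isomorphism fixing $S$.
By Lemmas~\ref{lem:joins} and~\ref{lem:extend}, any morphism
$\theta\colon S\to\PI(R)$ therefore extends to a sup-map $\varphi\colon Q\to R$,
and $\varphi$ is a morphism by linearity.

By linearity again, $\varphi$ preserves binary meets if and only if $\theta$
does. If $\theta$ is proper, then $\varphi(1)=\bigvee\theta(S)$ lies above every
partial isometry, so $\varphi(1)=1$. Conversely, if $\varphi(1)=1$, then
$t=\bigvee_{s\in S}(t\wedge\theta(s))$ for every $t\in\PI(R)$, so $\theta$ is
proper.
\end{proof}

\section{The \'Etale Correspondence Theorem}\label{s:corr}

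We now show that the operations of a restriction quantal frame are precisely the
direct images of the structure maps of an \'etale localic category.

\subsection{Sheets}
Let $\alpha$ be a sup-map between frames. We call $c$ a \emph{sheet} of $\alpha$
if $\alpha$ maps $c\dn$ bijectively onto $\alpha(c)\dn$. A bijective sup-map is
an order isomorphism, so the sheets of $\alpha$ form an order ideal.

\begin{lemma}[Sheet Lemma]\label{lem:sheet}
A sup-map $\alpha\colon O(X)\to O(Y)$ is the direct image of an \'etale map
$X\to Y$ if and only if its sheets form a cover.
\end{lemma}

\begin{proof}
Suppose that the sheets form a cover, and let $\beta$ be the right adjoint of
$\alpha$. We claim that
\begin{equation}\label{eq:frob}
\alpha(c\wedge\beta(y))=\alpha(c)\wedge y
\end{equation}
for every sheet $c$ and every $y\in O(Y)$. The inequality $\leq$ is clear. For
the other, write $\alpha(c)\wedge y=\alpha(x)$ with $x\leq c$, and note that
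$x\leq\beta(y)$.

By \eqref{eq:frob}, the map $y\mapsto c\wedge\beta(y)$ is the map
$y\mapsto\alpha(c)\wedge y$ followed by the isomorphism $\alpha(c)\dn\cong c\dn$.
It is therefore a sup-map onto $c\dn$. Now $\beta$ is the pointwise join of
these maps over all sheets $c$, so it too is a sup-map. Being a right adjoint,
it preserves meets. Thus $\beta=f^*$ and $\alpha=f_!$ for a locale map $f$. By
linearity \eqref{eq:frob} holds for all $c$, so $f$ is open, and the
surjectivity just noted makes it \'etale.

Conversely, let $f$ be \'etale and let $c$ belong to the cover in the
definition. Each $a\leq c$ has the form $c\wedge f^*(y)$, so
$c\wedge f^*f_!(a)=c\wedge f^*f_!(c)\wedge f^*(y)=a$. Hence $f_!$ is injective
on $c\dn$, and $c$ is a sheet by \eqref{eq:onto}.
\end{proof}

\subsection{The structure maps}\label{sub:structure}
In any Ehresmann quantal frame $Q$ we have $\lambda(cp)=p$ for
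$p\leq\lambda(c)$. So by \eqref{eq:rpi} the sheets of $\lambda$ are the right
partial isometries. Dually, the sheets of $\rho$ are the left ones.

Suppose that $Q$ is \'etale, and define locales by $O(C_1)=Q$ and
$O(C_0)=e\dn$. The Sheet Lemma applies to $\lambda$, to $\rho$ and to the
inclusion $e\dn\to Q$, of which $e$ is a sheet. These are therefore the direct
images of \'etale maps $d$, $r$ and $u$, respectively. We have the usual
stability identities \cite{Re,RR,KL}
\begin{equation}\label{eq:stable}
pa=r^*(p)\wedge a,\qquad ap=a\wedge d^*(p).
\end{equation}
To see the second, note that $x\leq a\wedge d^*(p)$ means that $x\leq a$ and
$\lambda(x)\leq p$. This holds for $x=ap$, and it implies
$x=x\lambda(x)\leq ap$. The first is dual.

By \eqref{eq:stable} we have $ap\otimes b=a\otimes pb$ in $O(C_2)$, and
condition \eqref{eq:balanced} for the multiplication of $Q$ reads
$(ap)b=a(pb)$. So there is a sup-map
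\[
\mu\colon O(C_2)\to Q,\qquad \mu(a\otimes b)=ab.
\]
The following is the key step. It expresses, without points, that a composable
pair taken from two bisections is determined by the domain of its product.

\begin{lemma}[Product Lemma]\label{lem:product}
Let $s,t$ be partial isometries of an \'etale Ehresmann quantal frame. Then
$\mu$ is injective on $(s\otimes t)\dn$, and $s\otimes t$ is a sheet of $\mu$ if
and only if $st$ is a partial isometry.
\end{lemma}

\begin{proof}
If $a\leq s$ and $b\leq t$, then $\lambda(a)b\leq t$, and so
\[
a\otimes b=s\lambda(a)\otimes b=s\otimes\lambda(a)b
=s\otimes t\lambda(\lambda(a)b)=s\otimes t\lambda(ab).
\]
Every element below $s\otimes t$ is a join of such elements $a\otimes b$,
because $(x\otimes y)\wedge(s\otimes t)=(x\wedge s)\otimes(y\wedge t)$. Taking
joins, we obtain
\begin{equation}\label{eq:key}
z=s\otimes t\lambda(\mu(z))\qquad\text{for all }z\leq s\otimes t.
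\end{equation}
Hence $\mu$ is injective on $(s\otimes t)\dn$. The image of this set is $stE$,
since $\mu(z)=st\lambda(\mu(z))$ by \eqref{eq:key} and $stp=\mu(s\otimes tp)$.
Dually, the image is $Est$. By \eqref{eq:rpi} and its dual, the image is all of
$(st)\dn$ exactly when $st$ is a partial isometry.
\end{proof}

If $Q$ is a restriction quantal frame, then the elements $s\otimes t$ with
$s,t\in\PI(Q)$ are sheets of $\mu$, and their join is $1\otimes1$. By the Sheet
Lemma, $\mu=m_!$ for an \'etale map $m\colon C_2\to C_1$. We put
$\Cat(Q)=(C_1,C_0,u,d,r,m)$.

\subsection{The correspondence}
Let $C$ be an \'etale localic category and put $e=u_!(1)$. Since $d_!u_!=\id$,
it follows from \eqref{eq:onto} that $u_!$ is an isomorphism of $O(C_0)$ onto
$e\dn$. So $C$ is isomorphic to a \emph{normalized} category, by which we mean
one where $O(C_0)=e\dn$ and $u_!$ is the inclusion.

\begin{lemma}\label{lem:dictionary}
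Let $d,r\colon C_1\to C_0$, $u\colon C_0\to C_1$ and $m\colon C_2\to C_1$ be
open maps, where $O(C_0)=e\dn$ for some $e\in O(C_1)$ and $u_!$ is the
inclusion. Write
\begin{equation}\label{eq:operations}
\lambda=d_!,\qquad\rho=r_!,\qquad ab=m_!(a\otimes b).
\end{equation}
These maps form a localic category if and only if $\lambda$ and $\rho$ fix
$e\dn$ pointwise, \eqref{eq:stable} holds for all $p\leq e$, \eqref{eq:E2}
holds, and the product is associative.
\end{lemma}

\begin{proof}
We take the axioms in order, assuming at each step the ones before it. By
Lemma~\ref{lem:pullback}, each is an equation between semiopen maps, so it holds
if and only if the direct images of its two sides agree on generators.

(C1) Evaluating at $p\leq e$ gives $\lambda(p)=\rho(p)=p$.

(C2) Evaluating at $p\otimes a$ and at $a\otimes p$ gives \eqref{eq:stable}.

(C3) We have $(\pi_2)_!(a\otimes b)=r^*(\lambda(a))\wedge b=\lambda(a)b$, and
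dually $(\pi_1)_!(a\otimes b)=a\rho(b)$. So evaluating at $a\otimes b$ gives
\eqref{eq:E2}.

(C4) Evaluating at $a\otimes b\otimes c$ gives $(ab)c=a(bc)$.
\end{proof}

\begin{theorem}[\'Etale Correspondence Theorem]\label{th:corr}
The assignment $Q\mapsto\Cat(Q)$ is a bijection from restriction quantal frames
to normalized \'etale localic categories.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dictionary}, $\Cat(Q)$ is a localic category. It is \'etale
and normalized by construction, and $Q$ is recovered from it by
\eqref{eq:operations}.

Now let $C$ be any normalized \'etale localic category, and equip $Q=O(C_1)$
with the operations \eqref{eq:operations}. They are sup-maps in each variable
and have the four properties listed in Lemma~\ref{lem:dictionary}. From
\eqref{eq:stable} we get $ae=a\wedge1=a$ and
$a\lambda(a)=a\wedge d^*d_!(a)=a$, and dually. So $Q$ is an Ehresmann quantal
frame.

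By the Sheet Lemma, the right partial isometries form a cover, and so do the
left ones. Both sets are order ideals, so their intersection is a cover and $Q$
is \'etale. The maps $d,r,u$ built from $Q$ in Subsection~\ref{sub:structure}
are those of $C$, since they have the same direct images, and hence $\mu=m_!$.
For $s,t\in\PI(Q)$, this map is injective on $(s\otimes t)\dn$ by the Product
Lemma. As $m$ is open, \eqref{eq:onto} shows that $s\otimes t$ is a sheet, and
so $st\in\PI(Q)$. Thus $Q$ is a restriction quantal frame and $C=\Cat(Q)$.
\end{proof}

\section{The Duality Theorem}\label{s:dual}

It remains to compare morphisms. A functor is defined by equations between
inverse images, and a morphism of quantales by equations involving direct
images. We first explain how to pass from one kind to the other.

\subsection{Commuting squares}

\begin{lemma}[Square Lemma]\label{lem:square}
Consider a square of locale maps
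\[
\begin{CD}
X @>{g}>> X'\\
@V{f}VV @VV{f'}V\\
Y @>>{h}> Y'
\end{CD}
\]
in which $f$ and $f'$ are open.
\begin{enumerate}
\item If the square commutes, then $f_!g^*\leq h^*f'_!$.
\item If $f_!g^*=h^*f'_!$, and $g^*$ takes the members of some cover to sheets
of $f_!$, then the square commutes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $g^*\leq g^*(f')^*f'_!=f^*h^*f'_!$. Now use adjointness.

(2) Let $c$ belong to the cover and let $y\in O(Y')$. The two Frobenius
conditions give
\begin{align*}
f_!\bigl(g^*(c)\wedge g^*(f')^*(y)\bigr)
&=h^*f'_!\bigl(c\wedge(f')^*(y)\bigr)=h^*f'_!(c)\wedge h^*(y)\\
&=f_!g^*(c)\wedge h^*(y)=f_!\bigl(g^*(c)\wedge f^*h^*(y)\bigr).
\end{align*}
Since $g^*(c)$ is a sheet, we may cancel $f_!$. The elements $g^*(c)$ form a
cover, so taking the join over $c$ gives $g^*(f')^*(y)=f^*h^*(y)$.
\end{proof}

\subsection{Localic sheaf functors}
By \eqref{eq:stable} we have $c\wedge d^*d_!(a)=c\lambda(a)$ in $\Cat(Q)$. So
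the right local sections of $\Cat(Q)$ are the right partial isometries of $Q$,
and dually. This is the form in which they are defined in \cite{KL}.

\begin{proposition}\label{prop:morphisms}
Let $Q$ and $R$ be restriction quantal frames. Then $g\mapsto g_1^*$ is a
bijection from localic sheaf functors $\Cat(Q)\to\Cat(R)$ to proper
$\wedge$-morphisms $R\to Q$.
\end{proposition}

\begin{proof}
Let $g$ be a localic sheaf functor. Then $\varphi=g_1^*$ is a frame map, and it
preserves partial isometries by (S1). Recall from \eqref{eq:rpi} that if $a$
lies below a partial isometry $c$ and $\lambda(a)=\lambda(c)$, then $a=c$.

Part (1) of the Square Lemma, applied to $u$, gives $g_0^*(p)\leq\varphi(p)$. By
(S2), $\lambda$ sends both sides to $g_0^*(p)$, so they are equal. Thus $g_0^*$
is the restriction of $\varphi$ to projections. It follows that $\varphi$
determines $g$, that $\varphi(e)=e$ and, by (S2), that $\varphi$ preserves
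$\lambda$ and $\rho$. Also $\varphi(pa)=\varphi(p)\varphi(a)$, by
\eqref{eq:stable} and $g_0r=rg_1$.

Now let $s,t\in\PI(R)$. Part (1) of the Square Lemma, applied to $m$, gives
$\varphi(s)\varphi(t)\leq\varphi(st)$. The right-hand side is a partial
isometry, and
\[
\lambda\bigl(\varphi(s)\varphi(t)\bigr)
=\lambda\bigl(\varphi(\lambda(s))\varphi(t)\bigr)
=\lambda\varphi(\lambda(s)t)
=\varphi\lambda(st)=\lambda\varphi(st).
\]
So equality holds. By linearity $\varphi$ preserves all products, and it is
therefore a proper $\wedge$-morphism.

Conversely, let $\varphi\colon R\to Q$ be a proper $\wedge$-morphism. Both
$\varphi$ and its restriction to projections are frame maps; call them $g_1^*$
and $g_0^*$. Condition (S2) holds because $\varphi$ preserves $\lambda$ and
$\rho$. The four equations \eqref{eq:functor} follow in turn from part (2) of
the Square Lemma, applied to the following data.
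\[
\begin{array}{c|c|c}
f & \text{the equation }f_!g^*=h^*f'_! & \text{the cover}\\ \hline
d & \lambda\varphi=\varphi\lambda & \PI(R)\\
r & \rho\varphi=\varphi\rho & \PI(R)\\
u & g_0^*(p)=\varphi(p) & \{e\}\\
m & \varphi(a)\varphi(b)=\varphi(ab) & \{s\otimes t: s,t\in\PI(R)\}
\end{array}
\]
The first two rows ensure that $g_1\times g_1$ is defined, and its inverse image
is $a\otimes b\mapsto\varphi(a)\otimes\varphi(b)$. Each cover is taken to sheets
because $\varphi$ preserves $e$ and partial isometries; for the last row we also
use the Product Lemma.

Finally, we verify (S1). A right partial isometry $c$ of $R$ is the join of a
set $A$ of partial isometries, and $s\lambda(t)=t\lambda(s)$ for $s,t\in A$ by
the Glueing Lemma. The set $\varphi(A)$ consists of partial isometries
satisfying the same equations. By the same lemma,
$\varphi(c)=\bigvee\varphi(A)$ is a right partial isometry. The case of left
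partial isometries is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Categories (1) and (2) are equivalent by Theorem~\ref{th:quant}. The bijections
of Proposition~\ref{prop:morphisms} preserve identities and reverse composition,
so they make $\Cat$ a full and faithful functor from (2) to (3). Every \'etale
localic category is isomorphic to a normalized one, and isomorphisms are localic
sheaf functors. Hence $\Cat$ is essentially surjective by
Theorem~\ref{th:corr}.
\end{proof}

\end{document}
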